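\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\NN{\mathbb{N}}
\newcommand\FF{\mathcal{F}}
\newcommand\CC{\mathcal{C}}
\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}[2]{\langle #1\rangle_{#2}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Necessary and sufficient conditions for the ``bang-bang'' principle in predicting the maximum of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(X_t)_{0\leq t\leq T}$ be an arbitrary random walk or L\'evy process with supremum $M_T$. We study when the problem
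\begin{equation*}
\sup_{0\leq\tau\leq T}\sE[f(M_T-X_\tau)]
\end{equation*}
is solved, for all nonincreasing convex $f$ simultaneously, by $\tau\equiv0$ or by $\tau\equiv T$. The first rule is shown to be optimal if the truncated means $\sE[(-u)\vee(X_t\wedge u)]$, $u>0$, $t\leq T$, are all nonpositive, and the second if they are all nonnegative. These conditions are also necessary if the rule is to be optimal at every frequency of observation. For a random walk observed at one fixed frequency we give exact criteria for both rules, and show that they are not mirror images of each other. The results extend those of P.~Allaart [{\em J. Appl. Probab.} {\bf 47} (2010), 1072--1083; {\bf 49} (2012), 806--820], which require the increments to be stochastically comparable with their opposites. In particular, the principle holds for every strictly stable process.
\end{abstract}

\section{Introduction and main results}

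The question of when to sell a stock so as to come closest to its highest price over a given period often has a ``bang-bang'' answer: sell at once, or hold until the end. This was found for geometric Brownian motion in \cite{SXZ,DuToit} and for the binomial model in \cite{YYZ}. Allaart \cite{A1} showed that, for Bernoulli random walk and Brownian motion with drift, the answer is the same for every nonincreasing convex function of the distance to the maximum. In \cite{A2} he extended this to random walks whose steps stochastically dominate their opposites, or are dominated by them, and to L\'evy processes with a similar skew symmetry, under additional conditions on the small jumps. To our knowledge this is the most general class of processes for which the principle has been proved. Related results concern time-changed Brownian motions \cite{AnoIvanov}, other performance benchmarks \cite{YYZ2}, and spectrally negative processes with an exponentially distributed horizon \cite{MPM}.

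Stochastic dominance is a strong requirement. For example, a random variable with mean zero can dominate its opposite only if it is symmetric. The aim of this paper is to find the conditions that actually govern the principle. No moment or regularity assumptions are made on the process.

Let $\xi,\xi_1,\xi_2,\dots$ be independent, identically distributed real random variables, and put
\begin{equation*}
S_n:=\xi_1+\dots+\xi_n,\qquad M_n:=\max_{0\leq k\leq n}S_k,\qquad Z_n:=M_n-S_n,
\end{equation*}
with $S_0=0$. Let $\CC$ be the class of nonincreasing convex functions $f:[0,\infty)\to\RR$; a jump at $0$ is allowed. For $f\in\CC$ and a horizon $N\in\NN$, the problem is
\begin{equation}
\sup_{0\leq\tau\leq N}\sE[f(M_N-S_\tau)].
\label{eq:objective}
\end{equation}
The stopping times may be taken with respect to any filtration $\{\FF_k\}$ to which the walk is adapted and for which $\xi_{k+1}$ is independent of $\FF_k$. The expectations exist in $[-\infty,\infty)$. We call a rule {\em universally optimal} if it attains the supremum for every $f\in\CC$. For $u>0$, write
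\begin{equation*}
\tr{x}{u}:=(-u)\vee(x\wedge u).
\end{equation*}

\begin{theorem}\label{thm:main}
Let $\{S_k\}$ be any random walk, and let $N\in\NN$.

(i) The rule $\tau\equiv0$ is universally optimal in \eqref{eq:objective} if
\begin{equation}
\sE\tr{S_k}{u}\leq0\qquad\mbox{for all $u>0$ and $1\leq k\leq N$}.
\label{eq:minus}
\end{equation}

(ii) The rule $\tau\equiv N$ is universally optimal in \eqref{eq:objective} if
\begin{equation}
\sE\tr{S_k}{u}\geq0\qquad\mbox{for all $u>0$ and $1\leq k\leq N$}.
\label{eq:plus}
\end{equation}

(iii) Condition \eqref{eq:minus} holds if and only if stopping at once is universally optimal for each of the sampled walks $\{S_{hj}\}_{0\leq j\leq n}$, where $h,n\in\NN$ and $hn\leq N$. The same is true of \eqref{eq:plus} and stopping at the horizon.
\end{theorem}

If $\xi$ stochastically dominates $-\xi$, then $S_k$ dominates $-S_k$, and \eqref{eq:plus} follows because $\tr{\cdot}{u}$ is odd and nondecreasing. So the bang-bang theorems for random walks in \cite{A1,A2} are special cases. Here is a walk that they do not cover.

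\begin{example}\label{ex:gamma}
Let $1-\xi$ be exponential with mean $1$. Then $S_k$ has mean zero and density $p(x)$ proportional to $(k-x)^{k-1}e^x$ on $(-\infty,k)$. On $(0,k)$, the function
\begin{equation*}
\log\frac{p(x)}{p(-x)}=2x-(k-1)\log\frac{k+x}{k-x}
\end{equation*}
is concave and starts at $0$. Hence $q(x):=p(x)-p(-x)$ changes sign once on $(0,\infty)$, from positive to negative. Since $\int_0^\infty xq(x)\,dx=0$ and $(x\wedge u)/x$ is nonincreasing, $\sE\tr{S_k}{u}=\int_0^\infty(x\wedge u)q(x)\,dx\geq0$. Thus $\tau\equiv N$ is universally optimal for every $N$, although the walk has no drift.
\end{example}

When only one frequency of observation is of interest, the exact conditions are as follows.

\begin{theorem}\label{thm:exact}
Let $\{S_k\}$ be any random walk, and let $N\in\NN$.

(i) Stopping at the horizon is universally optimal for each horizon $n\leq N$ if and only if
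\begin{equation}
\sE(Z_n\wedge a)\leq\sE(M_n\wedge a)\qquad\mbox{for all $a>0$ and $n\leq N$}.
\label{eq:hold}
\end{equation}

(ii) Stopping at once is universally optimal for each horizon $n\leq N$ if and only if, for every $a>0$, there are numbers $b_1,\dots,b_N\in[0,a]$ such that, with $b_0:=a$,
\begin{equation}
\sE\Big[\max_{0\leq k\leq n}(S_k+b_{n-k})-M_n\Big]=\sE(a-M_n)^+
\label{eq:boundary}
\end{equation}
for $n=1,\dots,N$.
\end{theorem}

Part (i) says that holding to the end beats all rules as soon as it beats stopping at once. (A criterion of this kind, for an exponential reward and an exponential horizon, appears in \cite[Theorem 2.1]{MPM}.) In part (ii), the equations are solved one at a time, and the $b_n$ form the optimal stopping boundary for the reward $(a-x)^+$. It is tempting to replace (ii) by the mirror image of (i), but that statement is false.

\begin{example}\label{ex:counter}
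Let $\xi$ take the values $2,-1,-2$ with probabilities $2/5,2/5,1/5$. Then $\sE\tr{\xi}{u}\leq0$ for all $u$, that is, $\sE(M_1\wedge a)\leq\sE(Z_1\wedge a)$ for all $a$. The variables $M_2$ and $Z_2$ take the values $0,1,2,3,4$ with probabilities
\begin{equation*}
\tfrac1{25}(11,4,6,0,4)\qquad\mbox{and}\qquad\tfrac1{25}(10,4,6,4,1),
\end{equation*}
respectively, so also $\sE(M_2\wedge a)\leq\sE(Z_2\wedge a)$ for all $a$. Now take $N=2$ and $f(x)=(1-x)^+$, so that the goal is to stop at the maximum. Stopping at once succeeds with probability $11/25$. The rule that stops at time $1$ if $\xi_1=2$, and at time $2$ otherwise, succeeds with probability $12/25$.

The same example shows that the case $k=1$ of \eqref{eq:minus} is not enough for Theorem \ref{thm:main}(i). It also shows that the sampled walks are needed in Theorem \ref{thm:main}(iii). Indeed, the walk $\{-S_k\}$ satisfies \eqref{eq:hold} with $N=2$, while $\sE\tr{-S_2}{1}=-3/25$.
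\end{example}

\bigskip
We turn to continuous time. Let $(X_t)_{t\geq0}$ be a L\'evy process with right-continuous paths having left limits, adapted to a filtration $(\FF_t)$ such that $X_t-X_s$ is independent of $\FF_s$ for $s\leq t$. Put $M_t:=\sup_{s\leq t}X_s$ and $Z_t:=M_t-X_t$. For $T>0$ and $f\in\CC$, the problem is now
\begin{equation}
\sup_{0\leq\tau\leq T}\sE[f(M_T-X_\tau)].
\label{eq:Levy-objective}
\end{equation}

\begin{theorem}\label{thm:Levy}
Let $X$ be any L\'evy process, and let $T>0$.

(i) If $\sE\tr{X_t}{u}\leq0$ for all $u>0$ and $t\leq T$, then $\tau\equiv0$ is universally optimal in \eqref{eq:Levy-objective}.

(ii) If $\sE\tr{X_t}{u}\geq0$ for all $u>0$ and $t\leq T$, then $\tau\equiv T$ is universally optimal in \eqref{eq:Levy-objective}.

(iii) Each of these conditions is necessary and sufficient for the corresponding rule to be universally optimal for all the sampled walks $\{X_{hj}\}_{0\leq j\leq n}$, where $h>0$, $n\in\NN$ and $hn\leq T$.

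(iv) Stopping at the horizon is universally optimal for each horizon $t\leq T$ if and only if $\sE(Z_t\wedge a)\leq\sE(M_t\wedge a)$ for all $a>0$ and $t\leq T$.
\end{theorem}

In \cite{A2}, a process with triplet $(\gamma,\sigma^2,\nu)$ is required to satisfy $\nu((x,\infty))\geq\nu((-\infty,-x))$ for $x>0$ and $\gamma\geq L$, where $L:=\lim_{\eps\downarrow0}\int_{\eps\leq|y|<1}y\,\nu(dy)$ must exist and be finite. Unless $f$ is bounded and continuous, a further condition on $\nu$ near $0$ is imposed, and its necessity is left open there. Theorem \ref{thm:Levy} shows that it can be dropped. Under the other conditions, $X_t$ is a weak limit of variables that dominate their opposites (keep the Gaussian part, the drift $\gamma-L$ and the jumps of size at least $\eps$), so (ii) applies. The theorem also reaches processes with no such dominance at all.

\begin{corollary}\label{cor:stable}
Let $X$ be a nondegenerate strictly stable process of any index $\alpha\in(0,2]$, and let $\rho:=\sP(X_1>0)$. For every $T$, the rule $\tau\equiv0$ is universally optimal if $\rho\leq1/2$, and the rule $\tau\equiv T$ is universally optimal if $\rho\geq1/2$.
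\end{corollary}

For $1<\alpha<2$ the process is a martingale, and the decision is made by its skewness: one should stop at once if upward jumps predominate, and wait until the end if downward jumps do. This contrasts with the reward $-x^p$, $p>1$, which is not in $\CC$ and leads to nontrivial rules for stable processes \cite{BDP}.

Two matters are not settled here. We have no continuous-time counterpart of Theorem \ref{thm:exact}(ii), and we do not discuss uniqueness of the optimal rules, for which see \cite{A1} in the Bernoulli and Brownian cases.

\bigskip
Section \ref{sec:walk} contains the proofs of Theorems \ref{thm:main} and \ref{thm:exact}, and Section \ref{sec:Levy} those of Theorem \ref{thm:Levy} and Corollary \ref{cor:stable}. The reduction to a stopping problem for $\{Z_n\}$ and the use of time reversal follow \cite{DuToit,YYZ,A1}. Those papers, and \cite{A2}, go on to couple the process monotonically with its negative, which is impossible under our hypotheses. The main new step is Lemma \ref{lem:key}, in which the coupling is replaced by an induction based on Spitzer's identity \cite{Spitzer}.

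\section{The maximum of a random walk}\label{sec:walk}

Put $f_a(x):=(a-x)^+$. The following fact about the increasing concave order is standard (see \cite[Chapter 4]{SS}). It shows that a rule is universally optimal as soon as it is optimal for every $f_a$.

\begin{lemma}\label{lem:reduction}
If $Y,Y'\geq0$ and $\sE f_a(Y)\geq\sE f_a(Y')$ for all $a>0$, then $\sE f(Y)\geq\sE f(Y')$ for all $f\in\CC$.
\end{lemma}

\begin{proof}
The hypothesis says that $\sE(Y\wedge a)\leq\sE(Y'\wedge a)$. Each $f\in\CC$ satisfies
\begin{equation*}
f(0)-f(x)=c\one_{\{x>0\}}+c'x+\int_{(0,\infty)}(x\wedge a)\,m(da)
\end{equation*}
for some $c,c'\geq0$ and some measure $m$. As $\one_{\{x>0\}}$ and $x$ are increasing limits of $(x\wedge a)/a$ and $x\wedge a$ respectively, the claim follows by monotone convergence and Tonelli's theorem.
\end{proof}

Fix $a>0$, and for $z\geq0$ define
\begin{equation*}
G_n(z):=\sE f_a(z\vee M_n),\qquad D_n(z):=\sE f_a(z\vee M_n-S_n).
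\end{equation*}
By the independence of the steps, every stopping time $\tau\leq N$ satisfies
\begin{equation}
\sE f_a(M_N-S_\tau)=\sE G_{N-\tau}(Z_\tau),\qquad \sE f_a(Z_N)=\sE D_{N-\tau}(Z_\tau).
\label{eq:conditioning}
\end{equation}

\begin{lemma}\label{lem:hold}
If $\sE f_a(Z_n)\geq\sE f_a(M_n)$, then $D_n(z)\geq G_n(z)$ for all $z\geq0$.
\end{lemma}

\begin{proof}
If $z>a$, then $G_n(z)=0\leq D_n(z)$. Let $z\leq a$, and put $Y:=(z-M_n)^+$. Then $z\vee M_n-S_n=Z_n+Y$, and $f_a$ has Lipschitz constant $1$, so
\begin{equation*}
f_a(z\vee M_n-S_n)\geq f_a(Z_n)-Y,\qquad\mbox{while}\qquad f_a(z\vee M_n)=f_a(M_n)-Y.
\end{equation*}
Take expectations.
\end{proof}

To treat the rule $\tau\equiv0$, let $Qh(z):=\sE h((z-\xi)^+)$ be the transition operator of $\{Z_n\}$, and let
\begin{equation*}
V_0:=f_a,\qquad V_n:=\max\{G_n,QV_{n-1}\}.
\end{equation*}
By \eqref{eq:conditioning} and backward induction, $V_n(0)$ is the optimal value for the reward $f_a$ and horizon $n$. So $\tau\equiv0$ is optimal for that problem if and only if $QV_{n-1}(0)\leq G_n(0)$. Given $b_0=a$ and $b_1,b_2,\ldots\in[0,a]$, put
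\begin{equation*}
R_n:=\max_{0\leq k\leq n}(S_k+b_{n-k}),\qquad R_n^*:=\max_{1\leq k\leq n}(S_k+b_{n-k}).
\end{equation*}
Then $M_n\leq R_n\leq M_n+a$ and $R_n=b_n\vee R_n^*$, and $R_n^*$ does not involve $b_n$. If primes refer to the walk with steps $\xi_2,\xi_3,\dots$, then
\begin{equation}
R_n^*=\xi_1+R_{n-1}',\qquad M_n=(\xi_1+M_{n-1}')^+.
\label{eq:first-step}
\end{equation}

\begin{lemma}\label{lem:boundary}
Let $n\geq1$, and suppose $b_1,\dots,b_{n-1}\in[0,a]$ solve the first $n-1$ equations \eqref{eq:boundary}. Then the following are equivalent:

(a) the rule $\tau\equiv0$ is optimal for the reward $f_a$ and horizon $n$;

(b) $\sE[(R_n^*)^+-M_n]\leq\sE(a-M_n)^+$;

(c) some $b_n\in[0,a]$ solves the $n$th equation \eqref{eq:boundary}.
\end{lemma}

\begin{proof}
Let $W_j(z):=\sE[z\vee R_j-z\vee M_j]\geq0$ for $z\geq0$. Then $W_0=f_a$, and the $j$th equation reads $W_j(0)=G_j(0)$. By \eqref{eq:first-step} and the fact that $R'_{j-1},M'_{j-1}\geq0$,
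\begin{equation}
QW_{j-1}(z)=\sE[z\vee R_j^*-z\vee M_j],\qquad 1\leq j\leq n.
\label{eq:QW}
\end{equation}
Let $1\leq j<n$. By \eqref{eq:QW}, $W_j\geq QW_{j-1}$, with equality on $[b_j,\infty)$. For $z\leq a$ we have $G_j(z)=G_j(0)-\sE(z-M_j)^+$, and therefore
\begin{equation*}
W_j(z)-G_j(z)=\sE(z-R_j)^+.
\end{equation*}
For $z>a$ we have $G_j(z)=0$. So $W_j\geq G_j$, with equality on $[0,b_j]$. It follows that $W_j=\max\{G_j,QW_{j-1}\}$, and hence $W_j=V_j$ for all $j<n$. Now \eqref{eq:QW}, with $j=n$ and $z=0$, shows that (a) and (b) are equivalent.

The function $b\mapsto\sE[b\vee R_n^*-M_n]$ is continuous and nondecreasing on $[0,a]$. At $b=a$ it is at least $\sE(a-M_n)^+$, because $a\vee R_n^*\geq a\vee M_n$. Hence (b) and (c) are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(i) Comparing the rules $\tau\equiv n$ and $\tau\equiv0$ for the reward $f_a$ shows that \eqref{eq:hold} is necessary. It is sufficient by Lemma \ref{lem:hold}, \eqref{eq:conditioning} and Lemma \ref{lem:reduction}.

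(ii) This follows from Lemmas \ref{lem:reduction} and \ref{lem:boundary} by induction on $n$.
\end{proof}

The work in Theorem \ref{thm:main} lies in deducing condition (b) of Lemma \ref{lem:boundary} from \eqref{eq:minus}. Until the end of the proof of Lemma \ref{lem:key}, {\em we assume that \eqref{eq:minus} holds and that $\xi$ is bounded}. Taking $u$ large in \eqref{eq:minus} gives $\mu:=\sE\xi\leq0$. For $a\geq0$, let $\psi_a(x):=(x-a)^+$. The hypothesis will be used in the following form.

\begin{lemma}\label{lem:convex}
Let $\Theta:\RR\to[0,\infty)$ be convex, zero on $(-\infty,0]$, and Lipschitz with constant $p$. Then
\begin{equation*}
\sE\Theta(-S_k)\leq\sE\Theta(S_k^+)-pk\mu,\qquad 1\leq k\leq N.
\end{equation*}
\end{lemma}

\begin{proof}
Since $\tr{x}{u}=x-\psi_u(x)+\psi_u(-x)$, condition \eqref{eq:minus} gives $\sE\psi_u(-S_k)\leq\sE\psi_u(S_k^+)-k\mu$ for $u>0$. For $u=0$ this holds with equality. Now $\Theta=\int_{[0,\infty)}\psi_u\,m(du)$ for a measure $m$ of total mass at most $p$. Integrate, and recall that $\mu\leq0$.
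\end{proof}

For $a\geq0$, $y\geq0$ and $j\geq1$, define
\begin{gather*}
d_0^a(y):=\psi_a(y),\qquad d_j^a(y):=\sE[\psi_a(y+M_j)-\psi_a(y+M_{j-1})],\\
c_j^a:=d_j^a(0)-\mu\geq0.
\end{gather*}
We omit the index $a$ when it is fixed. Because $\psi$ is convex and $M_j\geq M_{j-1}$, each $d_j$ is nondecreasing in $y$. Spitzer's identity \cite{Spitzer} states that, for $|s|<1$ and $\lambda\geq0$,
\begin{equation*}
\sum_{j\geq0}s^j\sE e^{-\lambda M_j}=\exp\bigg(\sum_{k\geq1}\frac{s^k}{k}\sE e^{-\lambda S_k^+}\bigg).
\end{equation*}
Differentiating in $s$ shows that the law of $M_j$ is the average, over $k=1,\dots,j$, of the convolution of the laws of $S_k^+$ and $M_{j-k}$. With $m_j(y):=\sE\psi(y+M_j)=d_0(y)+\dots+d_j(y)$, this gives $jm_j(0)=\sum_{k=1}^j\sE m_{j-k}(S_k^+)$. Subtracting the same identity for $j-1$, we obtain
\begin{equation}
j\,d_j(0)=\sum_{k=1}^j\sE\big[d_{j-k}(S_k^+)-d_{j-k}(0)\big].
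\label{eq:Spitzer}
\end{equation}

We now introduce an auxiliary stopping problem. A player follows the walk $y-S_i$, pays $c_l$ for each step taken when $l$ steps remain, and may quit at any time with no reward. If he never quits, he receives $\psi$ of the final position. Thus, for $y\in\RR$ and a stopping time $\sigma$ of the natural filtration with values in $\{0,1,\dots,\infty\}$, let
\begin{equation*}
J_j^a(y,\sigma):=\sE[\psi_a(y-S_j);\sigma>j]-\sum_{i=0}^{j-1}c^a_{j-i}\sP(\sigma>i),
\end{equation*}
and let $U_j^a(y):=\sup_\sigma J_j^a(y,\sigma)$. Backward induction gives
\begin{equation}
U_0=\psi,\qquad U_j(y)=\big(\sE U_{j-1}(y-\xi)-c_j\big)^+.
\label{eq:U}
\end{equation}

\begin{lemma}\label{lem:key}
For all $0\leq n\leq N$ and all $a\geq0$, we have $U_n^a(0)=0$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Let $1\leq n\leq N$, and assume the claim for all smaller horizons and all values of $a$. Fix $a\geq0$ and a stopping time $\tau$, and write $\pi_i:=\sP(\tau>i)$. We must show that $J_n(0,\tau)\leq0$.

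\medskip
{\em Step 1: Restarting after each step.} For $0\leq i\leq n-1$, let
\begin{equation*}
L_i:=\psi(-S_n)\one_{\{\tau>n\}}-\sum_{l=i+1}^{n-1}c_{n-l}\one_{\{\tau>l\}}.
\end{equation*}
On $\{\tau\leq i\}$ this is zero. On $\{\tau>i\}$, given $\xi_1,\dots,\xi_{i+1}$, it is the payoff of the rule $\tau-i-1$ in the auxiliary problem with horizon $n-i-1$ and starting point $-S_{i+1}$. Hence $\sE L_i\leq\sE[U_{n-i-1}(-S_{i+1});\tau>i]$. The cost $c_{n-l}$ occurs in $l$ of the variables $L_i$, so summing over $i$ gives
\begin{equation}
nJ_n(0,\tau)\leq\sum_{i=0}^{n-1}\sE[U_{n-i-1}(-S_{i+1});\tau>i]-\sum_{i=0}^{n-1}(n-i)c_{n-i}\pi_i.
\label{eq:step1}
\end{equation}

{\em Step 2: Rearranging the first sum.} Let $\{\tilde S_k\}$ be an independent copy of the walk. With $h=U_{n-i-1}$, we have
\begin{equation*}
\sE[h(-S_{i+1});\tau>i]=\sE h(-S_{i+1})-\sum_{l=0}^i\sE[h(-\tilde S_{i+1-l}-S_l);\tau=l].
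\end{equation*}
Sum over $i$, putting $k=i+1$ in the first term and $k=i+1-l$ in the second. This yields
\begin{equation}
\sum_{i=0}^{n-1}\sE[U_{n-i-1}(-S_{i+1});\tau>i]=\sum_{k=1}^n\sE\Lambda_k(-S_k),
\label{eq:step2}
\end{equation}
where $\Lambda_k$ is the deterministic function
\begin{equation*}
\Lambda_k(y):=U_{n-k}(y)-\sE[U_{n-k-\tau}(y-S_\tau);\tau\leq n-k].
\end{equation*}

{\em Step 3: A convex majorant.} There is no reason for $\Lambda_k$ to be convex. However, we claim that
\begin{equation}
\Lambda_k(y)\leq\Theta_k(y):=\sup_{\sigma\leq\tau}J_{n-k}(y,\sigma),\qquad y\in\RR.
\label{eq:step3}
\end{equation}
Write $j=n-k$, and let $\sigma^*$ be the first $i\leq j$ with $U_{j-i}(y-S_i)=0$, or $\infty$ if there is none. By \eqref{eq:U}, the process $U_{j-i}(y-S_i)-\sum_{l<i}c_{j-l}$, $0\leq i\leq j$, is a martingale when stopped at $\sigma^*$. With $\sigma:=\sigma^*\wedge\tau$, optional sampling at $\sigma\wedge j$ gives
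\begin{equation*}
U_j(y)=J_j(y,\sigma)+\sE[U_{j-\sigma}(y-S_\sigma);\sigma\leq j].
\end{equation*}
On $\{\sigma\leq j\}$, either $\sigma=\tau$ or $U_{j-\sigma}(y-S_\sigma)=0$. So the last expectation is at most $\sE[U_{j-\tau}(y-S_\tau);\tau\leq j]$, which proves \eqref{eq:step3}.

For $\sigma\leq\tau$, the function $J_{n-k}(\cdot,\sigma)$ is convex, nondecreasing and Lipschitz with constant $\pi_{n-k}$. The supremum $\Theta_k$ inherits these properties, and $\Theta_k\geq0$ since $\sigma\equiv0$ is allowed.

\medskip
{\em Step 4: Bounding the majorant.} Let $y\geq0$, $j=n-k$ and $a':=(a-y)^+$. Then
\begin{equation*}
\psi_a(y+x)\leq\psi_a(y)+\psi_{a'}(x)\qquad\mbox{for all $x\in\RR$},
\end{equation*}
with equality for $x\geq0$. In particular, $d_l^{a'}(0)=d_l^a(y)$ for $l\geq1$. The induction hypothesis $U_j^{a'}(0)=0$ therefore gives, for every $\sigma$,
\begin{equation*}
\sE[\psi_a(y-S_j);\sigma>j]\leq d_0^a(y)\sP(\sigma>j)+\sum_{i=0}^{j-1}\big(d^a_{j-i}(y)-\mu\big)\sP(\sigma>i).
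\end{equation*}
Subtracting the costs, and noting that $d_0(0)=0$, we get
\begin{equation*}
J_j(y,\sigma)\leq\sum_{i=0}^j\big[d_{j-i}(y)-d_{j-i}(0)\big]\sP(\sigma>i).
\end{equation*}
The terms in brackets are nonnegative, and $\sP(\sigma>i)\leq\pi_i$ when $\sigma\leq\tau$. Hence
\begin{equation}
\Theta_k(y)\leq\sum_{i=0}^{n-k}\pi_i\big[d_{n-i-k}(y)-d_{n-i-k}(0)\big],\qquad y\geq0.
\label{eq:step4}
\end{equation}
In particular $\Theta_k(0)=0$, so $\Theta_k$ vanishes on $(-\infty,0]$.

\medskip
{\em Step 5: Conclusion.} Lemma \ref{lem:convex} applies to $\Theta_k$ with $p=\pi_{n-k}$. Using \eqref{eq:step3}, that lemma, \eqref{eq:step4} and \eqref{eq:Spitzer} in turn,
\begin{align*}
\sum_{k=1}^n\sE\Lambda_k(-S_k)&\leq\sum_{k=1}^n\big(\sE\Theta_k(S_k^+)-k\mu\pi_{n-k}\big)\\
&\leq\sum_{i=0}^{n-1}\pi_i\bigg(\sum_{k=1}^{n-i}\sE\big[d_{n-i-k}(S_k^+)-d_{n-i-k}(0)\big]-(n-i)\mu\bigg)\\
&=\sum_{i=0}^{n-1}\pi_i(n-i)c_{n-i}.
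\end{align*}
By \eqref{eq:step1} and \eqref{eq:step2}, $J_n(0,\tau)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Fix $a>0$. By Lemma \ref{lem:reduction}, it is enough to consider the reward $f_a$.

Suppose first that $\xi$ is bounded. Let $1\leq n\leq N$, and assume that $b_1,\dots,b_{n-1}\in[0,a]$ solve the first $n-1$ equations \eqref{eq:boundary}. These say that $\sE R_j=\sE(a\vee M_j)=a+\sE\psi(M_j)$ for $j<n$. By \eqref{eq:first-step},
\begin{equation}
\sE R_j^*=\mu+\sE R_{j-1}=\sE(a\vee M_j)-c_j,\qquad 1\leq j\leq n.
\label{eq:mean}
\end{equation}
So $\sE(b_j-R_j^*)^+=\sE R_j-\sE R_j^*=c_j$ for $1\leq j<n$. We claim that
\begin{equation}
\sE(y-R_j)^+=U_j(y),\qquad y\in\RR,\quad 0\leq j<n.
\label{eq:identification}
\end{equation}
This is clear for $j=0$. If it holds for $j-1$, then $\sE(y-R_j^*)^+=\sE U_{j-1}(y-\xi)$ by \eqref{eq:first-step}. For $y\geq b_j$ we have $(y-R_j)^+=(y-R_j^*)^+-(b_j-R_j^*)^+$. For $y<b_j$ we have $(y-R_j)^+=0$ and $\sE(y-R_j^*)^+\leq c_j$. In both cases \eqref{eq:U} gives \eqref{eq:identification} for $j$.

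Now \eqref{eq:identification}, \eqref{eq:U} and Lemma \ref{lem:key} imply $\sE(-R_n^*)^+=\sE U_{n-1}(-\xi)\leq c_n$. Adding \eqref{eq:mean} with $j=n$, we find $\sE(R_n^*)^+\leq\sE(a\vee M_n)$, which is condition (b) of Lemma \ref{lem:boundary}. Thus $\tau\equiv0$ is optimal for horizon $n$, and $b_n$ exists. Induction on $n$ completes the bounded case.

For general $\xi$, we truncate in a way that preserves \eqref{eq:minus}. Let $K$ be so large that $\eta:=2N\sP(|\xi|>K)<1$. Let $\{S_k^\circ\}$ be the walk with steps $\xi_k\one_{\{|\xi_k|\leq K\}}$. Let $\{\hat S_k\}$ be obtained from it by replacing each step, independently of everything else and with probability $\eta$, by $-2NK$. Fix $k\leq N$ and $u>0$, and put $v:=u\wedge NK$. Then
\begin{equation*}
\sE\tr{S_k^\circ}{u}=\sE\tr{S_k^\circ}{v}\leq\sE\tr{S_k}{v}+2v\sP(S_k^\circ\neq S_k)\leq\eta v.
\end{equation*}
With some probability $\eta_k\geq\eta$, at least one of the first $k$ steps is replaced, and then $\hat S_k\leq-NK$. Therefore
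\begin{equation*}
\sE\tr{\hat S_k}{u}\leq(1-\eta_k)\eta v-\eta_kv\leq0.
\end{equation*}
So the bounded case applies to $\{\hat S_k\}$, with the filtration enlarged to include the replacements. It gives $\sE f_a(\hat M_N-\hat S_\tau)\leq\sE f_a(\hat M_N)$ for every stopping time $\tau\leq N$ of the original filtration, where $\hat M_N:=\max_{k\leq N}\hat S_k$. As $K\to\infty$, the probability that $\hat S_k=S_k$ for all $k\leq N$ tends to $1$. Since $f_a$ is bounded, $\sE f_a(M_N-S_\tau)\leq\sE f_a(M_N)$.

(ii) The walk $\{-S_k\}$ satisfies \eqref{eq:minus}. For $n\leq N$, it has the same law up to time $n$ as $\{S_{n-k}-S_n\}_{0\leq k\leq n}$. The latter has maximum $Z_n$, and ends at distance $M_n$ below its maximum. By part (i), stopping this walk at once is at least as good as stopping it at time $n$, so $\sE f_a(Z_n)\geq\sE f_a(M_n)$ for all $a>0$. This is \eqref{eq:hold}, and Theorem \ref{thm:exact}(i) applies.

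(iii) Conditions \eqref{eq:minus} and \eqref{eq:plus} pass to the sampled walks, so they are sufficient. For necessity, take $h=k$ and $n=1$. Stopping at once earns $f_u(S_k^+)$, stopping at the horizon earns $f_u((-S_k)^+)$, and
\begin{equation*}
f_u((-S_k)^+)-f_u(S_k^+)=\tr{S_k}{u}.\qedhere
\end{equation*}
\end{proof}

\section{The maximum of a L\'evy process}\label{sec:Levy}

Since the conditions of Theorem \ref{thm:main} are inherited by sampled walks, the passage to continuous time needs no assumption on the jumps.

\begin{proof}[Proof of Theorem \ref{thm:Levy}]
(i) Let $\tau\leq T$ be a stopping time and $a>0$. For $m\in\NN$, put
\begin{equation*}
h:=2^{-m}T,\qquad \tau_m:=h\lceil\tau/h\rceil,\qquad M^{(m)}:=\max_{0\leq j\leq2^m}X_{hj}.
\end{equation*}
The walk $\{X_{hj}\}$ satisfies \eqref{eq:minus} with $N=2^m$, and $\tau_m/h$ is a stopping time of $\{\FF_{hj}\}$. Theorem \ref{thm:main}(i) gives
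\begin{equation*}
\sE f_a(M^{(m)}-X_{\tau_m})\leq\sE f_a(M^{(m)}).
\end{equation*}
By right-continuity, $M^{(m)}\to M_T$ and $X_{\tau_m}\to X_\tau$ as $m\to\infty$. As $f_a$ is bounded and continuous, $\sE f_a(M_T-X_\tau)\leq\sE f_a(M_T)$. Lemma \ref{lem:reduction} extends this to all $f\in\CC$.

(ii) Use the same approximation with Theorem \ref{thm:main}(ii).

(iii) This is proved exactly as Theorem \ref{thm:main}(iii).

(iv) The identities \eqref{eq:conditioning} hold for $X$ by the strong Markov property, and Lemma \ref{lem:hold} rests on a pathwise inequality. So the proof of Theorem \ref{thm:exact}(i) applies.
\end{proof}

For stable laws, we determine the sign of the truncated means from their Mellin transform.

\begin{lemma}\label{lem:stable}
Let $Y$ be nondegenerate and strictly stable of index $\alpha$, with $\rho:=\sP(Y>0)\geq1/2$. Then $\sE\tr{Y}{u}\geq0$ for all $u>0$.
\end{lemma}

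\begin{proof}
If $\rho=1$, then $Y>0$, and if $\rho=1/2$, then $Y$ is symmetric. So assume $\theta:=\rho-1/2\in(0,1/2)$. It is known that $\alpha\rho\leq1$. Moreover, by \cite[Theorem 2.6.3]{Zolotarev}, after multiplying $Y$ by a positive constant we have
\begin{equation*}
\sE[Y^s;Y>0]=\frac{\sin\pi\rho s}{\sin\pi s}\,\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)},\qquad 0<s<\alpha\wedge1,
\end{equation*}
and the same formula holds for $-Y$ with $1-\rho$ in place of $\rho$. For $x\geq0$, $\int_0^\infty u^{s-2}(x\wedge u)\,du=x^s/(s(1-s))$. Therefore
\begin{align}
\int_0^\infty u^{s-2}\sE\tr{Y}{u}\,du&=\frac{\sin\pi\theta s}{s\sin(\pi s/2)}\,\frac{\Gamma(1-s/\alpha)}{\Gamma(2-s)}\notag\\
&=\frac{2\theta}{s}\,2^s\cdot\frac{\Gamma(1+s/2)}{\Gamma(1+\theta s)}\cdot\frac{\Gamma(3/2)\,\Gamma(1-s/\alpha)}{\Gamma(1-\theta s)\,\Gamma(3/2-s/2)},
\label{eq:Mellin}
\end{align}
by the reflection and duplication formulas. The integral converges absolutely.

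We show that the last two fractions are moment functions, by the usual device of Malmst\'en's formula: for $b,c>0$ and $r>-b/c$,
\begin{equation*}
\log\frac{\Gamma(b+cr)}{\Gamma(b)}=\frac{c\,\Gamma'(b)}{\Gamma(b)}\,r+\int_0^\infty(e^{-rx}-1+rx)\,\frac{e^{-bx/c}}{1-e^{-x/c}}\,\frac{dx}{x}.
\end{equation*}
Put $\ell_c(x):=1/(e^{x/c}-1)$. Up to linear terms, the logarithms of the two fractions are integrals of this form, with $r=s$ and $r=-s$ respectively, against the measures
\begin{equation*}
\big(\ell_{1/2}(x)-\ell_\theta(x)\big)\frac{dx}{x}\qquad\mbox{and}\qquad\big(\ell_{1/\alpha}(x)-\ell_\theta(x)-e^{-x}\ell_{1/2}(x)\big)\frac{dx}{x}.
\end{equation*}
For fixed $x$, the ratio $\ell_c(x)/c$ increases with $c$, so $\ell_c(x)$ is increasing and superadditive in $c$. Since $\theta<1/2$ and $\theta+1/2=\rho\leq1/\alpha$, both measures are nonnegative. By the L\'evy--Khintchine formula, the two fractions equal $\sE e^{-s\zeta_1}$ and $\sE e^{s\zeta_2}$ for some independent, infinitely divisible $\zeta_1$ and $\zeta_2$.

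With $W:=2e^{\zeta_2-\zeta_1}$, the right side of \eqref{eq:Mellin} is thus
\begin{equation*}
\frac{2\theta}{s}\sE W^s=\int_0^\infty u^{s-2}\cdot2\theta u\sP(W>u)\,du.
\end{equation*}
By uniqueness of the Mellin transform, $\sE\tr{Y}{u}=2\theta u\sP(W>u)\geq0$ for almost every $u>0$. Continuity gives $\sE\tr{Y}{u}\geq0$ for all $u>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Each $X_t$, $t>0$, is strictly stable with $\sP(X_t>0)=\rho$. Apply Lemma \ref{lem:stable} to $X_t$ if $\rho\geq1/2$, and to $-X_t$ if $\rho\leq1/2$. Then use Theorem \ref{thm:Levy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} P.~C. Allaart, A general `bang-bang' principle for predicting the maximum of a random walk. {\em J. Appl. Probab.} {\bf 47} (2010), 1072--1083. arXiv:0910.0545.

\bibitem{A2} P.~C. Allaart, Predicting the supremum: optimality of `stop at once or not at all'. {\em J. Appl. Probab.} {\bf 49} (2012), 806--820. arXiv:0912.0615.

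\bibitem{AnoIvanov} K. Ano and R.~V. Ivanov, On predicting the ultimate maximum for exponential L\'evy processes. {\em Electron. Commun. Probab.} {\bf 17} (2012), no.~46, 1--9.

\bibitem{BDP} V. Bernyk, R.~C. Dalang and G. Peskir, Predicting the ultimate supremum of a stable L\'evy process with no negative jumps. {\em Ann. Probab.} {\bf 39} (2011), 2385--2423.

\bibitem{DuToit} J. Du Toit and G. Peskir, Selling a stock at the ultimate maximum. {\em Ann. Appl. Probab.} {\bf 19} (2009), 983--1014.

\bibitem{MPM} A. Mijatovi\'c, M.~R. Pistorius and D. Mata, Optimal time to sell a stock in the presence of gap, default and volatility risks. Preprint (2026), arXiv:2612.16306.

\bibitem{SS} M. Shaked and J.~G. Shanthikumar, {\em Stochastic Orders}. Springer, New York, 2007.

\bibitem{SXZ} A.~N. Shiryaev, Z. Xu and X.~Y. Zhou, Thou shalt buy and hold. {\em Quant. Finance} {\bf 8} (2008), 765--776.

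\bibitem{Spitzer} F. Spitzer, A combinatorial lemma and its application to probability theory. {\em Trans. Amer. Math. Soc.} {\bf 82} (1956), 323--339.

\bibitem{YYZ} S.~C.~P. Yam, S.~P. Yung and W. Zhou, Two rationales behind the `buy-and-hold or sell-at-once' strategy. {\em J. Appl. Probab.} {\bf 46} (2009), 651--668.

\bibitem{YYZ2} S.~C.~P. Yam, S.~P. Yung and W. Zhou, A unified ``bang-bang'' principle with respect to $R$-invariant performance benchmarks. {\em Theory Probab. Appl.} {\bf 57} (2013), 357--366.

\bibitem{Zolotarev} V.~M. Zolotarev, {\em One-dimensional Stable Distributions}. American Mathematical Society, Providence, RI, 1986.

\end{thebibliography}

\end{document}
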